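\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\moduleCategory}{\mathsf{mod}}
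\renewcommand{\mod}{\moduleCategory}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\tU}{\mathsf U}
\newcommand{\tD}{\mathsf D}
\newcommand{\tO}{\mathsf O}
\newcommand{\tB}{\mathsf B}

\title[A sharp lower bound for magnitude]{A sharp lower bound for the magnitude of module categories of Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Enomoto proved that, over an algebraically closed field, the magnitude of
the module category of a representation-finite algebra is at least the
number of simple modules, and that only special biserial algebras attain
this bound. We show that the excess lies between \(\frac25\nu\) and
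\(2\nu\), where \(\nu\) is the number of vertices of the Auslander--Reiten
quiver with three nonprojective immediate successors. The constant
\(\frac25\) is optimal. With suitable weights, both bounds hold for all
representation-finite Artin algebras, and they yield the conjecture of
B{\o}rve, Horiatakis, and Kalck over every field. The proof writes the
excess as a sum over the almost split sequences with three middle terms,
and estimates this sum on each \(\tau\)-orbit by comparing lengths.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}
Leinster's magnitude of enriched categories \cite{Lei} was applied to
finite-dimensional algebras by Chuang, King, and Leinster \cite{CKL}, and
to their module categories by B{\o}rve, Horiatakis, and Kalck \cite{BHK}.
For a representation-finite algebra \(A\) over a field \(K\), the latter
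invariant is
\begin{equation}\label{eq:magnitude}
 \chi(\mod A)=\one^{\mathsf T}H_A^{-1}\one,\qquad
 H_A=\bigl(\dim_K\Hom_A(X,Y)\bigr)_{X,Y\in\ind A}.
\end{equation}
Write \(|A|\) for the number of simple modules. Conjecture~A of \cite{BHK}
asserts that a representation-finite bound path algebra satisfies
\(\chi(\mod A)\geq|A|\), and that equality characterizes the special
biserial algebras. Enomoto proved this for algebraically closed \(K\)
\cite[Theorem~A]{Eno}, using hammocks, poset representations, and graded
standard forms.

His theorem decides when \(\chi(\mod A)-|A|\) vanishes. We determine the
size of this difference up to a constant factor, and we remove all
hypotheses on the base. Let \(A\) be a representation-finite Artin algebra
over a commutative artinian ring \(K\), and read \(\dim_K\) in
\eqref{eq:magnitude} as length over \(K\). For an indecomposable \(X\), put
\(f_X=\dim_K(\End_A(X)/\rad\End_A(X))\). The magnitude of
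\(\mod(A/\rad A)\) is the sum of \(1/f_S\) over the simple modules \(S\).
Extending the terminology of \cite{Eno}, we define the
\emph{magnitude surplus} by
\[
 \sigma(A)=\chi(\mod A)-\chi\bigl(\mod(A/\rad A)\bigr).
\]
Call an indecomposable \(Z\) a \emph{branch module} if the target of its
minimal left almost split map has at least three nonprojective
indecomposable summands, and put
\[
 \nu(A)=\sum_{Z\text{ a branch module}}\frac1{f_Z}.
\]

\begin{theoremA}[= Theorem~\ref{thm:main}]
Let \(A\) be a representation-finite Artin algebra.
\begin{enumerate}
\item \(\frac25\nu(A)\leq\sigma(A)\leq2\nu(A)\).
\item \(\sigma(A)=0\) if and only if no almost split sequence has more than
two nonprojective indecomposable middle summands.
\end{enumerate}
\end{theoremA}

The constant \(\frac25\) cannot be increased over any field
(Example~\ref{ex:sharp}). We make no such claim for the constant \(2\).
For bound path algebras all the weights are \(1\), and Theorem~A takes the
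following form.

\begin{theoremB}[= Theorem~\ref{thm:bound-path}]
Let \(A\) be a representation-finite bound path algebra over an arbitrary
field, and let \(\nu\) be the number of its branch modules.
\begin{enumerate}
\item \(|A|+\frac25\nu\leq\chi(\mod A)\leq|A|+2\nu\), and the branch
modules lie in at most \(\chi(\mod A)-|A|\) orbits of \(\tau\).
\item \(\chi(\mod A)=|A|\) if and only if \(\nu=0\), if and only if \(A\)
is special biserial.
\end{enumerate}
\end{theoremB}

Theorem~B contains \cite[Theorem~A]{Eno} and the whole of
\cite[Conjecture~A]{BHK}. Part~(1) is new also over \(\mathbb C\). It shows,
for instance, that at most \(\frac52\sigma(A)\) almost split sequences have
three nonprojective middle summands, however large \(A\) is. For bound path
algebras, the bare inequality \(\chi(\mod A)\geq|A|\) can also be deduced
from Enomoto's theorem and the invariance under field extension noted in
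\cite[Remark~1.8]{BHK}. For other algebras this invariance fails: extending
the field can make a zero surplus positive, and a positive surplus zero
(Example~\ref{ex:real}).

\medskip\noindent\textbf{Strategy of the proof.}
B{\o}rve, Horiatakis, and Kalck expressed the magnitude through the numbers
of almost split sequences with one, three, and four middle terms, and
suggested comparing these numbers \cite[Introduction and Lemma~1.13]{BHK}.
We regroup the count by assigning each irreducible monomorphism to its
source and each irreducible epimorphism to its target. Then only the
sequences
\[
 \xi\colon\quad0\longrightarrow Z\longrightarrow Y_1\oplus Y_2\oplus Y_3
 \longrightarrow Z'\longrightarrow0
\]
with three middle terms contribute to \(\sigma(A)\). The contribution of
\(\xi\) is \(\kappa(\xi)/f_Z\), where \(2-\kappa(\xi)\) is the number of
monic components \(Z\to Y_i\) plus the number of epic components
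\(Y_i\to Z'\) (Proposition~\ref{prop:local}). The integer \(\kappa(\xi)\)
can be \(0\) or \(-1\), and the task is to show that nearby sequences in
the same \(\tau\)-orbit make up for this.

The main tool is an inequality for alternating sums of lengths along two
adjacent \(\tau\)-orbits (Proposition~\ref{prop:zigzag}). It attaches to
each branch module two integers between \(0\) and \(3\), which record
restrictions on the sequences that follow and precede it. We correct
\(5\kappa(\xi)-2\) by a telescoping term built from these integers. The
result is negative only in two situations and their duals. In each of them
we find the missing amount at most two steps away, as in the discharging
method of graph theory.

Comparing lengths along \(\tau\)-orbits is a classical technique, used by
Happel, Preiser, and Ringel \cite{HPR}, Bautista and Brenner
\cite{BB1,BB2}, and Liu \cite{Liu}; our growth argument
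(Lemma~\ref{lem:growth}) is of the same kind. The passage from \(\nu=0\)
to a special biserial presentation follows ideas of Auslander and Reiten
\cite{AR} and of Skowro\'nski and Waschb\"usch \cite{SW}, and is written
out so that it can be checked over any field. No result of \cite{Eno} is
used.

\begin{organization}
Section~\ref{sec:prelim} proves the local formula for the surplus.
Section~\ref{sec:markers} proves the inequality for alternating sums, and
Section~\ref{sec:consecutive} applies it to consecutive sequences with
three middle terms. Theorem~A is proved in Section~\ref{sec:bound}, and
Theorem~B in Section~\ref{sec:biserial}.
\end{organization}

\begin{conventions}
Throughout, \(A\) is a representation-finite Artin \(K\)-algebra with
radical \(J\). Modules are finitely generated right modules, counted up to
isomorphism. The composition length of \(X\) is \(\ell(X)\). For modules
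named \(Y\), \(Z\), \(W\), possibly with indices, we denote the length by
the same letter in lower case. Summands are always counted with
multiplicity: \(\#X\) is the number of indecomposable summands of \(X\),
and \([X:Y]_\oplus\) is the multiplicity of \(Y\) among them.
For \(X\in\ind A\), the minimal almost split maps are \(\theta X\to X\) and
\(X\to\theta^-X\). The translates \(\tau\) and \(\tau^-\) are additive and
vanish on projectives and injectives, respectively. There is an
\emph{arrow} \(X\to Y\) if \(X,Y\) are indecomposable and
\(\Irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)\) is nonzero. A \emph{mesh} is an almost
split sequence. The \emph{dual} of a statement is obtained by applying it
to \(A^\op\). Paths are composed from left to right.
\end{conventions}

\section{Preliminaries on almost split sequences and magnitude}\label{sec:prelim}
We collect the facts on almost split sequences that we need, and then write
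the surplus as a sum over the meshes with three middle terms.

\subsection{Almost split sequences and branch modules}
The following facts are standard for Artin algebras.

\begin{proposition}[{\cite[Chapters~V and~VII]{ARS}}]\label{prop:standard}
Let \(X,Y\in\ind A\).
\begin{enumerate}
\item If there is an arrow \(X\to Y\), then \(\ell(X)\ne\ell(Y)\). One has
\(\ell(X)<\ell(Y)\) if \(Y\) is projective, and \(\ell(X)>\ell(Y)\) if
\(X\) is injective.
\item \([\theta Y:X]_\oplus f_X=\dim_K\Irr(X,Y)=[\theta^-X:Y]_\oplus f_Y\),
and \(f\) is constant on \(\tau\)-orbits.
\item \(\theta^-X\) is the direct sum of \(\tau^-\theta X\) and a
projective module.
\item \(\ell(X)+\ell(\tau^-X)\geq\ell(\theta^-X)\), with equality if and
only if \(X\) is not injective.
\item A mesh with an indecomposable projective-injective middle summand
\(P\) is the canonical sequence
\(0\to\rad P\to P\oplus(\rad P/\soc P)\to P/\soc P\to0\).
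\end{enumerate}
\end{proposition}

We also use the theorem of Bautista and Brenner.

\begin{theorem}[{\cite{BB1}; see also \cite{Liu}}]\label{thm:BB}
Over a representation-finite Artin algebra, a mesh has at most four
indecomposable middle summands. If it has four, then one of them is
projective-injective.
\end{theorem}

By Proposition~\ref{prop:standard}(3), \(Z\) is a branch module if and only
if \(\theta Z\) has at least three noninjective indecomposable summands.
Thus the notion is self-dual. A mesh with exactly three indecomposable
middle summands is called a \emph{triple mesh}.

\begin{lemma}\label{lem:branch}
Let \(Z\) be a branch module. Then \(\theta^-Z\) has exactly three
nonprojective indecomposable summands \(Y_1,Y_2,Y_3\). If no triple mesh
starts at \(Z\), then \(y_1+y_2+y_3<z\).
\end{lemma}
\begin{proof}
If \(Z\) were projective-injective, then \(\theta^-Z=Z/\soc Z\) would be
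indecomposable or zero. Hence \(\theta Z\) or \(\theta^-Z\) is the middle
term of a mesh, and Theorem~\ref{thm:BB} gives the first assertion. If no
triple mesh starts at \(Z\), then either \(Z\) is injective, or
\(Z=\rad P\) starts a mesh as in Proposition~\ref{prop:standard}(5). In
both cases \(Y_1\oplus Y_2\oplus Y_3\) is a proper quotient of \(Z\).
\end{proof}

\subsection{A local formula for the surplus}
We record which components of a mesh are monic and which are epic.

\begin{definition}\label{def:kappa}
For a mesh
\begin{equation}\label{eq:mesh}
 \xi\colon\quad0\longrightarrow Z\longrightarrow
 \textstyle\bigoplus_iY_i\longrightarrow Z'\longrightarrow0
\end{equation}
with indecomposable \(Y_i\), put \(b_i=z-y_i\) and \(a_i=z'-y_i\). These
integers are nonzero. Put
\[
 M=\{i:b_i<0\},\qquad E=\{i:a_i<0\},\qquad
 \kappa(\xi)=2-|M|-|E|,\qquad f_\xi=f_Z=f_{Z'}.
\]
\end{definition}
If \(Y_i\) is projective then \(i\in M\), and if \(Y_i\) is injective then
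\(i\in E\).

\begin{proposition}\label{prop:local}
The matrix \(H_A\) is invertible over \(\mathbb Q\), and
\[
 \sigma(A)=\sum_{\xi\text{ a triple mesh}}\frac{\kappa(\xi)}{f_\xi}.
\]
\end{proposition}
\begin{proof}
The first step is a weighted form of \cite[Lemma~1.9]{BHK}. Let \(C\) be
the matrix whose column at \(X\) is the vector of multiplicities
\([X]-[\theta X]+[\tau X]\). The exact sequences
\[
 0\longrightarrow\Hom_A(Y,\tau X)\longrightarrow\Hom_A(Y,\theta X)
 \longrightarrow\rad(Y,X)\longrightarrow0
\]
show that \(H_AC\) is diagonal with entries \(f_X\). Hence
\(\chi(\mod A)=\sum_X(1-\#\theta X+\#\tau X)/f_X\). An indecomposable
projective and its top have the same value of \(f\), so
Proposition~\ref{prop:standard}(2) gives
\[
 \sigma(A)=\sum_{\xi\text{ a mesh}}\frac2{f_\xi}
 -\sum_{X,Y\in\ind A}\frac{\dim_K\Irr(X,Y)}{f_Xf_Y}.
\]
Consider a nonzero term of the second sum. If \(\ell(X)<\ell(Y)\), then a
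mesh starts at \(X\), and the term is \([\theta^-X:Y]_\oplus/f_X\). These
terms add up to \(\sum_\xi|M|/f_\xi\). Dually, the other terms add up to
\(\sum_\xi|E|/f_\xi\). Thus \(\sigma(A)\) is the sum of
\(\kappa(\xi)/f_\xi\) over all meshes.

A mesh with one middle summand has \(|M|=|E|=1\). So does a mesh with four,
by Theorem~\ref{thm:BB} and Proposition~\ref{prop:standard}(5). A mesh with
two has \(b_1=-a_2\) and \(b_2=-a_1\), so that \(|M|+|E|=2\). In all three
cases \(\kappa(\xi)=0\).
\end{proof}

For a triple mesh and \(\{i,j,k\}=\{1,2,3\}\), the equality
\(z+z'=y_1+y_2+y_3\) can be written in the following ways, which we use
freely:
\begin{equation}\label{eq:identities}
\begin{gathered}
 z'=2z-b_1-b_2-b_3,\qquad a_k=z-b_i-b_j,\\
 y_i+y_j=z+a_k=z'+b_k,\qquad a_i+b_j=y_k.
\end{gathered}
\end{equation}
By the last identity, \(i\in E\) and \(j\in M\) force \(i=j\). Every triple
mesh therefore has one of the following \emph{types}, where
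\(1\leq m\leq3\):
\[
\begin{array}{c|cccc}
 \text{type}&\tO&\tU_m&\tD_m&\tB\\\hline
 \text{condition}&M=E=\varnothing&|M|=m,\ E=\varnothing&
 M=\varnothing,\ |E|=m&M=E=\{i\}\\
 \kappa&2&2-m&2-m&0
\end{array}
\]
Duality exchanges \(\tU_m\) and \(\tD_m\). A negative term already occurs
in the smallest example.

\begin{example}\label{ex:d4}
Let \(A\) be the path algebra of the quiver with arrows \(i\to0\) for
\(i=1,2,3\). It has two triple meshes, with lengths
\[
 1\longrightarrow(2,2,2)\longrightarrow5,\qquad
 5\longrightarrow(3,3,3)\longrightarrow4.
\]
Their types are \(\tU_3\) and \(\tO\), so \(\sigma(A)=-1+2=1\). The branch
modules are the modules of lengths \(5\) and \(4\).
\end{example}

\section{Alternating sums of lengths and markers}\label{sec:markers}
The type of a triple mesh is governed by the integers \(b_i\). We obtain
upper bounds for them, called markers, and describe how these bounds pass
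from one mesh to the next.

\subsection{An inequality along two adjacent orbits}
The following proposition is proved by passing to the next
\(\tau\)-orbit, much as one does with ladders \cite{Iya}.

\begin{proposition}\label{prop:zigzag}
Let \(Y_0\to Z_1\) be an arrow. For \(t\geq0\), put \(Y_t=\tau^{-t}Y_0\)
and \(Z_{t+1}=\tau^{-t}Z_1\); these modules may be zero. Define
\[
 p_1=y_0,\qquad p_{t+1}=p_t-z_t+y_t.
\]
If \(n\geq1\) and \(0<p_t<z_t\) for \(1\leq t\leq n\), then
\(p_{n+1}\geq0\).
\end{proposition}
\begin{proof}
We use induction on \(n\), for all arrows at once. Put \(c_0=0\), and put
\(c_t=z_t-p_t>0\) for \(1\leq t\leq n\). Then \(y_t=c_t+p_{t+1}\) for
\(0\leq t\leq n\). In particular, \(Y_0,\ldots,Y_{n-1}\) are nonzero, as
are \(Z_1,\ldots,Z_n\). Since \(\theta Y_t=\theta^-Y_{t-1}\) for
\(1\leq t<n\), Proposition~\ref{prop:standard}(3) gives modules
\(W_1,\ldots,W_n\) and projective modules \(P_t\) with
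\[
 \theta^-Y_{t-1}=Z_t\oplus W_t\quad(t\leq n),\qquad
 W_{t+1}=\tau^-W_t\oplus P_t\quad(t<n).
\]
By Proposition~\ref{prop:standard}(4),
\begin{equation}\label{eq:w}
 c_{t-1}+p_{t+1}=y_{t-1}+y_t-z_t\geq w_t,
 \qquad\text{with equality if }t<n.
\end{equation}
This settles the case \(n=1\). Let \(n\geq2\), so that \(w_1=p_2>0\).

\emph{Claim.} For \(1\leq t<n\), every indecomposable summand \(V\) of
\(W_t\) satisfies \(\ell(\tau^-V)\geq c_t\).

The claim for \(t\) implies \(\#W_{t+1}\geq\#W_t\). It also implies that
every indecomposable summand of \(W_{t+1}\) has length at least \(c_t\),
because those of \(P_t\) are longer than \(Y_t\). The claim therefore gives
\(w_n\geq c_{n-1}\), and then \(p_{n+1}\geq0\) by \eqref{eq:w}. We prove it
by induction on \(t\).

\textbf{Case 1: \(W_t\) is decomposable.}
A complement of \(V\) has length at least \(c_{t-1}\), so
\(\ell(V)\leq w_t-c_{t-1}=p_{t+1}\). There is an arrow \(V\to Y_t\), and
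Proposition~\ref{prop:standard}(4) gives
\(\ell(\tau^-V)\geq y_t-p_{t+1}=c_t\).

\textbf{Case 2: \(W_t\) is indecomposable.}
Then \(W_1,\ldots,W_t\) are all indecomposable, and
\(W_{u+1}=\tau^-W_u\) for \(u<t\). Let \((\tilde p_u)\) be the sequence
that the proposition attaches to the arrow \(W_1\to Y_1\). We have
\(\tilde p_1=w_1=p_2\). If \(u\leq t\) and \(\tilde p_u=p_{u+1}\), then
\[
 \tilde p_{u+1}=p_{u+1}-y_u+\ell(\tau^-W_u)=\ell(\tau^-W_u)-c_u.
\]
For \(u<t\) this equals \(p_{u+2}\), by \eqref{eq:w}. Hence
\(0<\tilde p_u=p_{u+1}<y_u\) for \(1\leq u\leq t\). Since \(t<n\), the
induction hypothesis on \(n\) gives
\(\ell(\tau^-W_t)-c_t=\tilde p_{t+1}\geq0\).
\end{proof}

We give a name to the property of \(p_1\) that has just been proved.

\begin{definition}\label{def:marker}
Let \(Z\to Y\) be an arrow, and let \(p\) be an integer with \(0<p<z\). Put
\[
 p_0=p,\qquad p_{t+1}=p_t-\ell(\tau^{-t}Z)+\ell(\tau^{-t}Y).
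\]
We call \(p\) a \emph{marker} of the arrow if the first \(p_t\) that
violates \(0<p_t<\ell(\tau^{-t}Z)\), if there is one, is nonnegative. A
\emph{comarker} of an arrow \(Y\to Z\) is defined in the same way with
\(\tau\) in place of \(\tau^-\).
\end{definition}

\begin{lemma}\label{lem:marker}
Let \(Z\to Y\) be an arrow, and put \(b=z-y\).
\begin{enumerate}
\item Every marker is at least \(b\). If \(b>0\), then \(b\) is a marker.
\item If \(p\) is a marker and \(0<p-b<\ell(\tau^-Z)\), then \(Y\) is not
injective and \(p-b\) is a marker of \(\tau^-Z\to\tau^-Y\).
\item If \(0<\ell(\tau Y)<z\), then \(\ell(\tau Y)\) is a marker.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(1) holds because \(p_1=p-b\). In (2) we have
\(0\leq p_2<\ell(\tau^-Y)\), so \(\tau^-Y\ne0\); now shift the sequence by
one. Part~(3) is Proposition~\ref{prop:zigzag} for the arrow
\(\tau Y\to Z\).
\end{proof}

\subsection{Markers at branch modules}
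At a branch module we compare the markers of the three arrows with
nonprojective target.

\begin{definition}\label{def:G}
Let \(Z\) be a branch module, with \(Y_1,Y_2,Y_3\) as in
Lemma~\ref{lem:branch}. An \emph{\(i\)-marker at \(Z\)} is a marker of
\(Z\to Y_i\), and an \emph{\(i\)-comarker at \(Z\)} is a comarker of
\(\tau Y_i\to Z\). From now on, the subscript of a marker or comarker
indicates this index \(i\). Let \(G(Z)\) be the set of those \(k\) for
which there are markers \(p_i,p_j\) at \(Z\) with
\[
 p_i+p_j<z,\qquad\{i,j,k\}=\{1,2,3\}.
\]
Define \(G^*(Z)\) in the same way using comarkers. If \(Z\) is not a branch
module, let both sets be empty. Put \(g(Z)=|G(Z)|\) and
\(g^*(Z)=|G^*(Z)|\). We call \(Z\) \emph{locked} if \(g(Z)=3\).
\end{definition}
Thus \(Z\) is locked exactly when it has markers of all three indices and
any two of the three least markers have sum less than \(z\).

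\begin{lemma}\label{lem:ends}
If \(Z\) is a branch module at which no triple mesh starts, then \(g(Z)=0\)
and \(g^*(Z)=3\). In particular, a triple mesh starts at every locked
module.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:branch}, \(y_i+y_j<z\) for \(i\ne j\). Markers therefore
satisfy \(p_i+p_j\geq2z-y_i-y_j>z\). By the dual of
Lemma~\ref{lem:marker}(3), each \(y_i\) is an \(i\)-comarker.
\end{proof}

A numbering of the middle summands of a triple mesh \eqref{eq:mesh} fixes
the indices at each end term that is a branch module: we use the \(Y_i\) at
\(Z\) and the \(\tau^-Y_i\) at \(Z'\).

\begin{lemma}\label{lem:transport}
Let \(\xi\) be a triple mesh, and let \(\{i,j,k\}=\{1,2,3\}\).
\begin{enumerate}
\item \(G(Z)\cap E=\varnothing\). If \(M=\varnothing\), then \(Z\) is a
branch module and \(G(Z)\) is the complement of \(E\).
\item Suppose that \(Z'\) is a branch module. If \(i\notin E\), then
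\(y_i\) is an \(i\)-marker at \(Z'\), and each marker \(p_i>b_i\) at \(Z\)
gives an \(i\)-marker \(p_i-b_i<y_i\) at \(Z'\). Moreover,
\(M\subseteq G(Z')\).
\item Let \(p_i,p_j\) be markers at \(Z\) with \(p_i+p_j<z\). Suppose that
\(p_i>b_i\) and \(j\notin E\). Then \(Z'\) is a branch module, and
\(p_i-b_i\) and \(y_k\) are markers at \(Z'\) with sum less than \(z'\). In
particular, \(j\in G(Z')\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If \(p_i+p_j<z\), then \(a_k=z-b_i-b_j\geq z-p_i-p_j>0\). If
\(M=\varnothing\), then no \(Y_i\) is projective and every \(b_i\) is a
marker, so the converse holds too.

(2) The assertions on markers follow from Lemma~\ref{lem:marker}(2),(3),
since \(p_i-b_i<z-b_i=y_i<z'\). If \(k\in M\), then
\(y_i+y_j=z'+b_k<z'\), so \(k\in G(Z')\).

(3) We have
\[
 z'-(p_i-b_i)-y_k=z-p_i-b_j\geq z-p_i-p_j>0.
\]
Hence \(k\notin E\), and Lemma~\ref{lem:marker}(2) applies to \(p_i\). Thus
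none of \(Y_i,Y_j,Y_k\) is injective, and the two numbers are markers at
\(Z'\).
\end{proof}

\begin{corollary}\label{cor:transport}
Let \(\xi\) be a triple mesh with \(M\ne\varnothing\). If \(g(Z)\geq1\),
then \(Z'\) is a branch module. Whenever \(Z'\) is a branch module, the
following hold.
\begin{enumerate}
\item \(g(Z')\geq\max\{g(Z),|M|\}\).
\item If \(\xi\) has type \(\tB\), then \(g(Z')\geq g(Z)+1\).
\item If \(|M|\geq2\) and \(g(Z)\geq1\), then \(Z'\) is locked.
\end{enumerate}
\end{corollary}
\begin{proof}
Let \(1\in M\). Then \(E\subseteq\{1\}\), and every \(1\)-marker exceeds
\(b_1\). By Lemma~\ref{lem:transport}(3),
\begin{equation}\label{eq:swap}
 2\in G(Z)\ \Longrightarrow\ 3\in G(Z'),\qquad
 3\in G(Z)\ \Longrightarrow\ 2\in G(Z').
\end{equation}
If \(E=\varnothing\), then \(Z'\) is a branch module. If \(E=\{1\}\), then
\(1\notin G(Z)\). The first assertion, (1), and (2) now follow from
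\eqref{eq:swap} and \(M\subseteq G(Z')\).

For (3), let \(1,2\in M\); we need \(3\in G(Z')\). If \(G(Z)\) contains
\(2\) or \(1\), use \eqref{eq:swap} or its analogue for \(2\in M\).
Otherwise there are markers with \(p_1+p_2<z\). Then \(p_1-b_1\) and
\(p_2-b_2\) are markers at \(Z'\), and their sum is less than
\(z-b_1-b_2=a_3<z'\).
\end{proof}

\section{Consecutive meshes with three middle terms}\label{sec:consecutive}
We now study what can follow a mesh of type \(\tU_2\) or \(\tU_3\).
Propositions~\ref{prop:heavy} and~\ref{prop:light} are the two results
needed in Section~\ref{sec:bound}.

\begin{setting}\label{set:consecutive}
Let \(\xi_0\) be a triple mesh starting at \(Z_0\). Put
\(Z_t=\tau^{-t}Z_0\), and let \(\xi_t\) be the mesh starting at \(Z_t\),
when there is one. We write \(y_i^t,a_i^t,b_i^t,M_t,E_t\) for its data.
When two triple meshes meet in a branch module, the numbering of the middle
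summands is carried from the first to the second by \(\tau^-\). On a
periodic orbit, these numberings need not be periodic in \(t\).
\end{setting}

\subsection{Unbounded growth}
Call a triple mesh \emph{rising} if \(E=\varnothing\) and \(z<z'\). Meshes
of type \(\tU_m\) are rising, since \(z<y_i<z'\) for \(i\in M\). The two
conditions below are numerical counterparts of the diagrams
\(\widetilde E_6\) and \(\widetilde E_7\).

\begin{lemma}\label{lem:growth}
Let \(\xi\) be a rising triple mesh starting at a branch module \(Z\), and
let \(r_1,r_2,r_3\) be markers at \(Z\) with \(r_1+r_2+r_3<2z\). Then
neither of the following conditions holds.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \(b_i<r_i\) for \(i=1,2,3\).
\item There are markers \(p_1,p_2\) at \(Z\) with \(p_1+p_2<z\) and
\(b_i<p_i<r_i\) for \(i=1,2\).
\end{enumerate}
\end{lemma}
\begin{proof}
We show that each condition, together with the hypotheses, passes to the
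next mesh. The lengths \(\ell(\tau^{-t}Z)\) then increase strictly for all
\(t\), which is impossible since \(A\) is representation-finite.

The module \(Z'\) is a branch module. By Lemma~\ref{lem:transport}(2), it
has three markers with sum less than \(z'=2z-b_1-b_2-b_3\). In case~(a)
they are the \(r_i-b_i\), and in case~(b) they are \(p_1-b_1\),
\(p_2-b_2\), and \(y_3\). Hence \(Z'\) is locked. The triple mesh \(\xi'\)
starting at it, whose data we mark by primes, has \(E'=\varnothing\) and
\(b_1'+b_2'+b_3'<z'\), so it is rising. The markers \(r_i'=y_i\) at \(Z'\)
have sum \(z+z'<2z'\).

In case~(a), \(b_i'\leq r_i-b_i<r_i'\) for all \(i\). In case~(b), the
markers \(p_i'=r_i-b_i\) for \(i=1,2\) satisfy
\[
 b_i'\leq p_i-b_i<p_i'<r_i',\qquad
 p_1'+p_2'<2z-r_3-b_1-b_2\leq z'.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:U3}
The first term \(Z\) of a mesh of type \(\tU_3\) satisfies \(g(Z)\leq1\).
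\end{corollary}
\begin{proof}
If \(g(Z)\geq2\), then there are markers of all three indices. We may
choose two of them with sum less than \(z\), and the third is less than
\(z\). Since all \(b_i\) are negative, they satisfy
Lemma~\ref{lem:growth}(a), a contradiction.
\end{proof}

\begin{definition}\label{def:heavy}
A triple mesh starting at \(Z\) is \emph{heavy} if it has type \(\tU_2\)
and \(g(Z)=3\), or type \(\tU_3\) and \(g(Z)=1\). It is \emph{light} if it
has type \(\tU_3\) and \(g(Z)=0\). The dual notions are called
\emph{coheavy} and \emph{colight}.
\end{definition}

\subsection{The meshes after a heavy mesh}
A heavy mesh is followed by two meshes with positive \(\kappa\).

\begin{proposition}\label{prop:heavy}
If \(\xi_0\) is heavy, then the following hold.
\begin{enumerate}
\item The modules \(Z_1,Z_2,Z_3\) are locked.
\item Each of \(\xi_1\) and \(\xi_2\) has type \(\tO\) or \(\tU_1\).
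\item There are two indices \(i\) such that \(y_i^{t-1}+y_i^t>z_t\) for
\(t=1,2,3\).
\end{enumerate}
\end{proposition}
\begin{proof}
After renumbering, \(1,2\in M_0\), and there are markers \(p_1,p_2\) at
\(Z_0\) with
\[
 p_1+p_2<z_0,\qquad p_1+b_3^0<z_0,\qquad p_2+b_3^0<z_0.
\]
Indeed, for type \(\tU_2\) take the least markers and use
\(b_3^0\leq p_3\). For type \(\tU_3\), arrange that \(G(Z_0)=\{3\}\) and
use \(b_3^0<0\). In the rest of the proof, \(\{i,j\}=\{1,2\}\).

Put \(p_i^1=p_i-b_i^0\). By Lemma~\ref{lem:transport}(2), the following
holds for \(t=1\):
\begin{equation}\label{eq:five-markers}
 p_1^t<y_1^{t-1},\quad p_2^t<y_2^{t-1},\quad\text{and}\quad y_3^{t-1}
 \quad\text{are markers at }Z_t.
\end{equation}
Suppose that \eqref{eq:five-markers} holds for \(t\) and that \(Z_t\) is
locked. Then \(\xi_t\) is a triple mesh with \(E_t=\varnothing\). Since
\(b_i^t\leq p_i^t<y_i^{t-1}\), the same lemma gives
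\eqref{eq:five-markers} for \(t+1\), with \(p_i^{t+1}=y_i^{t-1}-b_i^t\).
Substituting \(z_{t+1}=2z_t-b_1^t-b_2^t-b_3^t\), and then using
\(b_i^t\leq p_i^t\) and \(b_3^t\leq y_3^{t-1}\), we obtain
\begin{align}
 z_{t+1}-z_t&\geq z_t-p_1^t-p_2^t-y_3^{t-1},\label{eq:h1}\\
 z_{t+1}-p_1^{t+1}-p_2^{t+1}&\geq z_t-z_{t-1},\label{eq:h2}\\
 z_{t+1}-y_i^t-p_j^{t+1}&\geq z_t-y_j^{t-1}-y_3^{t-1},\label{eq:h3}\\
 z_{t+1}-p_i^{t+1}-y_3^t&\geq z_t-y_i^{t-1}-p_j^t.\label{eq:h4}
\end{align}

(1) The module \(Z_1\) is locked by Corollary~\ref{cor:transport}(3). For
\(t=1\), the four right sides are
\[
 z_0-p_1-p_2,\qquad z_1-z_0,\qquad-b_i^0,\qquad z_0-p_j-b_3^0,
\]
and all are positive. By \eqref{eq:h2} and \eqref{eq:h4}, \(Z_2\) is
locked. The left sides of \eqref{eq:h1} and \eqref{eq:h3} for \(t=1\) are
the right sides of \eqref{eq:h2} and \eqref{eq:h4} for \(t=2\). Hence
\(Z_3\) is locked too.

(2) Let \(t\in\{1,2\}\). We have seen that \(E_t=\varnothing\),
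\(z_{t-1}<z_t\), and \(p_1^t+p_2^t<z_t\). If \(M_t\ne\varnothing\), then
\(\xi_t\) is rising, and Lemma~\ref{lem:growth} applies to the markers
\(y_1^{t-1},y_2^{t-1},y_3^{t-1}\), whose sum is \(z_{t-1}+z_t\). If
\(3\in M_t\), then its condition~(a) holds. If \(1,2\in M_t\), then its
condition~(b) holds. Therefore \(|M_t|\leq1\).

(3) This restates \(b_i^t\leq p_i^t<y_i^{t-1}\) for \(i=1,2\).
\end{proof}

\subsection{The meshes after types \texorpdfstring{\(\tU_3\) and \(\tO\)}{U3 and O}}
In Example~\ref{ex:d4}, the orbit ends after two meshes of types \(\tU_3\)
and \(\tO\). The next proposition restricts the ways in which it can
continue.

\begin{proposition}\label{prop:light}
Suppose that \(\xi_0\) has type \(\tU_3\), that \(\xi_1\) has type \(\tO\),
and that \(\xi_2\) is a triple mesh with \(E_2\ne\varnothing\).
\begin{enumerate}
\item \(|E_2|=1\), and \(y_j^1+y_j^2=z_2\) for both indices
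\(j\notin E_2\).
\item If \(\xi_2\) has type \(\tB\) and \(g^*(Z_3)\geq1\), then \(Z_3\) is
locked.
\item No mesh of type \(\tD_3\) starts at \(Z_3\).
\end{enumerate}
\end{proposition}
\begin{proof}
Both \(Z_1\) and \(Z_2\) are branch modules. The numbers \(y_i^0\) are
markers at \(Z_1\), and any two have sum less than \(z_1\). The dual of
Lemma~\ref{lem:transport}(1) gives \(G^*(Z_1)=\varnothing\). By the dual of
Lemma~\ref{lem:transport}(3) for \(\xi_1\), comarkers \(q_i,q_j\) at
\(Z_2\) with \(i\ne j\) therefore satisfy
\begin{equation}\label{eq:rigid}
 q_i+q_j<z_2\quad\Longrightarrow\quad q_i=a_i^1.
\end{equation}

(1) Let \(1\in E_2\) and \(j\in\{2,3\}\). If \(y_j^0>b_j^1\), then
Lemma~\ref{lem:transport}(3) for the markers \(y_j^0,y_1^0\) gives
\(1\in G(Z_2)\), contrary to \(1\in E_2\). Hence \(y_j^0=b_j^1\). Next,
\(y_2^2\) and \(y_3^2\) are comarkers at \(Z_2\) with sum
\(z_2+a_1^2<z_2\), so \(y_j^2=a_j^1\) by \eqref{eq:rigid}. Thus
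\begin{equation}\label{eq:short}
 y_j^0+y_j^1=z_1,\qquad y_j^1+y_j^2=z_2\qquad(j=2,3).
\end{equation}
If \(E_2\) had a second element, then \eqref{eq:short} would also hold for
\(j=1\), and the sum of the six equations would read \(z_0+z_3=0\). Hence
\(E_2=\{1\}\), which proves (1).

Subtracting \eqref{eq:short} from the length equations of the meshes gives
\(y_1^0+y_1^1=z_0+z_2\) and \(y_1^1+y_1^2=z_1+z_3\). With
\(d=z_2-z_1\), this says
\[
 y_1^0-b_1^1=z_0+d,\qquad a_1^1+a_1^2=d.
\]

\emph{Claim.} Suppose that there are comarkers \(q_1,q_j\) at \(Z_3\), for
some \(j\ne1\), with \(q_1+q_j<z_3\). Then \(q_1=d\), and \(z_0+d\) is a
\(1\)-marker at \(Z_2\) whose sum with each of the markers \(y_2^1,y_3^1\)
is less than \(z_2\).

Indeed, \(q_1>0>a_1^2\) and \(M_2\subseteq\{1\}\). By the dual of
Lemma~\ref{lem:transport}(3), \(q_1-a_1^2\) is a comarker at \(Z_2\) to
which \eqref{eq:rigid} applies. Hence \(q_1=a_1^1+a_1^2=d\). In particular
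\(d>0\), so \(y_1^0>b_1^1\). Now apply Lemma~\ref{lem:transport}(3) to the
pairs \(y_1^0,y_2^0\) and \(y_1^0,y_3^0\). This proves the claim.

(2) Since \(1\in M_2\), we have \(1\notin G^*(Z_3)\), so the hypothesis of
the claim holds. Thus \(g(Z_2)\geq2\), and
Corollary~\ref{cor:transport}(2) gives \(g(Z_3)=3\).

(3) Suppose that \(\xi_3\) has type \(\tD_3\). Then \(Z_3\) is a branch
module with \(G(Z_3)=\varnothing\). The numbers \(y_i^3\) are comarkers at
\(Z_3\), and any two have sum less than \(z_3\). The claim gives
\(y_1^3=d\). It also gives \(z_0+d=b_1^2\), since otherwise
\(G(Z_3)\ne\varnothing\) by Lemma~\ref{lem:transport}(3). Hence
\(y_1^2=z_1-z_0\).

Let \(j\in\{2,3\}\). If \(y_j^3>a_j^2\), then the dual of
Lemma~\ref{lem:transport}(2) yields a \(j\)-comarker at \(Z_2\) smaller
than \(y_j^2=a_j^1\), contrary to the dual of Lemma~\ref{lem:marker}(1).
Hence \(y_j^3=z_3-y_j^2\). We arrive at the contradiction
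\[
 z_4=y_1^3+y_2^3+y_3^3-z_3=d+z_3-y_2^2-y_3^2=y_1^2-z_1=-z_0<0.\qedhere
\]
\end{proof}

\section{A sharp lower bound for magnitude via discharging}\label{sec:bound}
Fix a \(\tau\)-orbit \(\cO\), periodic or not. Let \(n(\cO)\) be the number
of branch modules in \(\cO\), and let \(\kappa(\cO)\) be the sum of
\(\kappa(\xi)\) over the triple meshes with end terms in \(\cO\). We write
\(5\kappa(\cO)-2n(\cO)\) as a sum of local charges, and then redistribute
them so that none is negative.

\subsection{Cells and charges}
For a branch module \(Z\), put \(\Phi(Z)=\Phi(g(Z),g^*(Z))\), where
\[
\begin{array}{c|rrrr}
 \Phi(g,g^*)&g^*=0&g^*=1&g^*=2&g^*=3\\\hline
 g=0&0&-1&-2&-4\\
 g=1&1&0&-2&-4\\
 g=2&2&2&0&-4\\
 g=3&4&4&4&0
\end{array}
\]
This function is antisymmetric and nondecreasing in \(g\), and
\begin{equation}\label{eq:step}
 \Phi(g+1,g^*-1)\geq\Phi(g,g^*)+2\qquad(g\leq2,\ g^*\geq1).
\end{equation}

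\begin{definition}\label{def:cells}
The \emph{cells} of \(\cO\) are its triple meshes together with the
following formal symbols: a \emph{right cap} for each branch module in
\(\cO\) at which no triple mesh starts, and a \emph{left cap} for each one
at which no triple mesh ends. A cap has \emph{charge} \(s=3\). A triple
mesh \eqref{eq:mesh} has charge
\[
 s=5\kappa(\xi)-2-\phi+\phi'.
\]
Here \(\phi=\Phi(Z)\) if \(Z\) is a branch module and \(\phi=-1\)
otherwise, while \(\phi'=\Phi(Z')\) if \(Z'\) is a branch module and
\(\phi'=1\) otherwise.
\end{definition}
Each branch module has exactly one cell on its right, namely the triple
mesh starting at it or its right cap, and likewise one on its left. Duality
preserves charges.

\begin{lemma}\label{lem:total}
The sum of the charges is \(5\kappa(\cO)-2n(\cO)\).
\end{lemma}
\begin{proof}
The charge of a triple mesh is \(5\kappa(\xi)+(-1-\phi)+(-1+\phi')\), and
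each bracket vanishes if its end term is not a branch module. By
Lemma~\ref{lem:ends} and its dual, a right cap at \(Z\) has charge
\(-1-\Phi(Z)\), and a left cap has charge \(-1+\Phi(Z)\). So each branch
module contributes \(-2\) in total to its two cells.
\end{proof}

\begin{lemma}\label{lem:charges}
Meshes of types \(\tO\) and \(\tB\) have nonnegative charge. A mesh of type
\(\tU_m\) starting at \(Z\) has at least the following charge:
\[
\begin{array}{c|rrrr}
 g(Z)&0&1&2&3\\\hline
 \tU_1&1&0&1&3\\
 \tU_2&0&1&0&-2\\
 \tU_3&-3&-4&&
\end{array}
\]
In particular, a cell with negative charge is heavy, light, coheavy, or
colight.
\end{lemma}
\begin{proof}
For type \(\tO\), we have \(s=8-\phi+\phi'\geq0\).

For type \(\tB\), we need \(\phi'\geq\phi+2\). If both end terms are branch
modules, this follows from Corollary~\ref{cor:transport}(2), its dual, and
\eqref{eq:step}. If neither is, then \(\phi=-1\) and \(\phi'=1\). If only
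\(Z\) is, then Corollary~\ref{cor:transport} and its dual give \(g(Z)=0\)
and \(g^*(Z)\geq1\), so \(\phi\leq-1\) and \(\phi'=1\). The remaining case
is dual.

For type \(\tU_m\), the dual of Lemma~\ref{lem:transport}(1) shows that
\(Z'\) is a branch module with \(g^*(Z')=3-m\). Hence
\begin{equation}\label{eq:U-charge}
 s=8-5m-\phi+\Phi(g(Z'),3-m),\qquad\phi\leq\Phi(g(Z),0).
\end{equation}
Inserting the bounds for \(g(Z')\) from
Corollary~\ref{cor:transport}(1),(3) gives the table. The two blank cases
do not occur, by Corollary~\ref{cor:U3}.
\end{proof}

\subsection{Redistribution of the charges}
In Example~\ref{ex:d4}, the two meshes and the right cap have charges
\(-2\), \(0\), and \(3\). The first mesh is light, and its deficit has to
be covered by the cap. This is rule (T3) below.

Note that if \(\xi_0\) is light, then \(Z_1\) is locked. Hence \(\xi_1\) is
a triple mesh with \(E_1=\varnothing\), and \(Z_2\) is a branch module.

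\begin{construction}\label{con:rules}
In the notation of Setting~\ref{set:consecutive}, make the following
payments.
\begin{enumerate}[label={\upshape(T\arabic*)}]
\item If \(\xi_0\) is heavy, then \(\xi_1\) and \(\xi_2\) each pay \(3\) to
\(\xi_0\).
\item If \(\xi_0\) is light and \(Z_2\) is locked, then \(\xi_1\) pays
\(3\) to \(\xi_0\).
\item If \(\xi_0\) is light and \(Z_2\) is not locked, then the cell on the
right of \(Z_2\) pays \(3\) to \(\xi_0\).
\end{enumerate}
Coheavy and colight meshes are paid according to the dual rules
(T1\(^*\))--(T3\(^*\)).
\end{construction}

\begin{proposition}\label{prop:discharging}
After all payments, every cell has nonnegative charge.
\end{proposition}
\begin{proof}
Let \(s^+\) be the original charge of a cell plus the amounts that it
receives. By Lemma~\ref{lem:charges} and its dual, \(s^+\geq0\) for every
cell. There are three steps.

\textbf{Step 1: A cell pays at most once under (T1)--(T3).}
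The recipient is the first or the second mesh on its left. If the second
one is a recipient, then the first has type \(\tO\) or \(\tU_1\), and so is
not a recipient. For (T1) this is Proposition~\ref{prop:heavy}(2). For
(T3), the module \(Z_1\) is locked and \(Z_2\) is not, so \(\xi_1\) has
type \(\tO\) by Corollary~\ref{cor:transport}(1).

\textbf{Step 2: A cell that pays under (T1)--(T3) has \(s^+\geq3\).}
Under (T1) and (T2), the paying cell is a triple mesh with two locked end
terms, by Proposition~\ref{prop:heavy}(1) in the first case. Its type is
\(\tO\), \(\tU_1\), or \(\tU_2\), by Lemma~\ref{lem:transport}(1) and
Corollary~\ref{cor:U3}. For \(\tO\), we have \(\phi'\geq0\) and so
\(s\geq4\). For \(\tU_1\), we have \(s\geq3\). For \(\tU_2\), the mesh is
heavy, so \(s^+\geq-2+6\).

Under (T3), the mesh \(\xi_1\) has type \(\tO\), so
\(g^*(Z_2)=3>g(Z_2)\) and \(\Phi(Z_2)=-4\). A cap has charge \(3\), so we
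may assume that the paying cell is a triple mesh \(\xi_2\). Then
\(\phi=-4\). The type of \(\xi_2\) is not \(\tO\), because \(Z_2\) is not
locked, and \(|E_2|\leq1\) by Proposition~\ref{prop:light}(1). This leaves
the following types.
\begin{itemize}
\item For \(\tU_1\), \(\tU_2\), and \(\tU_3\), equation
\eqref{eq:U-charge} and \(g(Z_3)\geq m\) give \(s\geq5\), \(s\geq4\), and
\(s=1\), respectively. In the last case \(\xi_2\) is heavy or light, so
\(s^+\geq4\).
\item For \(\tD_1\), we have \(s=7+\phi'\geq3\).
\item For \(\tB\), we have \(s=2+\phi'\), so we need \(\phi'\geq1\). We may
assume that \(Z_3\) is a branch module. Then \(g(Z_3)\geq1\) and
\(g^*(Z_3)\leq2\). By Proposition~\ref{prop:light}(2), either
\(g^*(Z_3)=0\) or \(g(Z_3)=3\). In both cases \(\phi'\geq1\).
\end{itemize}

\textbf{Step 3: A cell that pays under both sets of rules has \(s\geq6\).}
Such a cell is a triple mesh. If it pays under (T1) or (T2), and also under
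(T1\(^*\)) or (T2\(^*\)), then \(g=g^*=3\) at both end terms. Its type is
then \(\tO\), and \(s=8\). If it pays under (T3) and (T3\(^*\)), then
Step~2 and its dual give \(\phi=-4\), \(\phi'=4\), and \(|M|,|E|\leq1\).
Hence \(s\geq6\).

Up to duality, it remains to consider a mesh \(\xi_2\) that pays under (T3)
and under (T1\(^*\)) or (T2\(^*\)). We show that there is none. We would
have \(g^*(Z_3)=3\), and so \(M_2=\varnothing\). Since \(Z_2\) is not
locked, Lemma~\ref{lem:transport}(1) gives \(E_2\ne\varnothing\), and
Proposition~\ref{prop:light} applies. Under (T2\(^*\)), the mesh \(\xi_3\)
has type \(\tD_3\), contrary to part~(3) of that proposition. Under
(T1\(^*\)), one of \(\xi_3,\xi_4\) is coheavy. The dual of
Proposition~\ref{prop:heavy}(3) then gives two indices \(i\) with
\(y_i^1+y_i^2>z_2\), contrary to Proposition~\ref{prop:light}(1).

By these steps and their duals, no cell pays more than \(s^+\).
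\end{proof}

\begin{corollary}\label{cor:orbit}
Every \(\tau\)-orbit satisfies
\(\frac25n(\cO)\leq\kappa(\cO)\leq2n(\cO)\).
\end{corollary}
\begin{proof}
Payments preserve the total charge, so the lower bound follows from
Lemma~\ref{lem:total} and Proposition~\ref{prop:discharging}. For the upper
bound, write \(\kappa(\xi)=(1-|M|)+(1-|E|)\). The first bracket is at most
\(1\), and it is positive only if \(Z\) is a branch module. The same holds
for the second bracket and \(Z'\).
\end{proof}

\subsection{Magnitude of Artin algebras}
Summing over the orbits proves Theorem~A.

\begin{theorem}\label{thm:main}
Let \(A\) be a representation-finite Artin algebra.
\begin{enumerate}
\item \(\frac25\nu(A)\leq\sigma(A)\leq2\nu(A)\).
\item \(\sigma(A)=0\) if and only if no almost split sequence has more than
two nonprojective indecomposable middle summands.
\end{enumerate}
\end{theorem}
\begin{proof}
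(1) Let \(f_\cO\) be the value of \(f\) on \(\cO\). Then
\(\nu(A)=\sum_\cO n(\cO)/f_\cO\), and
\(\sigma(A)=\sum_\cO\kappa(\cO)/f_\cO\) by Proposition~\ref{prop:local}.
Apply Corollary~\ref{cor:orbit}.

(2) By (1), \(\sigma(A)=0\) if and only if there is no branch module. The
stated condition says that there is no noninjective branch module. Suppose
that \(Z\) is an injective branch module. Then \(g^*(Z)=3\) by
Lemma~\ref{lem:ends}. By the duals of that lemma and of
Lemma~\ref{lem:transport}(1), a triple mesh with \(M=\varnothing\) ends at
\(Z\). Hence \(\tau Z\) is a noninjective branch module.
\end{proof}

The lower bound is attained with \(\nu(A)>0\) over every field.

\begin{example}\label{ex:sharp}
Let \(A\) be given by the quiver with seven vertices and arrows
\(i\xrightarrow{\alpha_i}0\xrightarrow{\beta_i}i'\) for \(i=1,2,3\), with
relations \(\alpha_i\beta_j=0\) for \(i\ne j\). Knitting from the three
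simple projectives gives the lengths
\[
 (1,1,1)\to\mathbf4\to(3,3,3)\to\mathbf5\to(2,2,2)\to\mathbf1
 \to(2,2,2)\to\mathbf5\to(3,3,3)\to\mathbf4\to(1,1,1).
\]
The only other indecomposables are the projective-injectives \(e_iA\) for
\(i=1,2,3\). They have length \(3\) and lie between the two triples
\((2,2,2)\). The five modules in boldface are the branch modules. The
triple meshes have types \(\tO,\tD_3,\tU_3,\tO\). Hence
\[
 \sigma(A)=2-1-1+2=2,\qquad\nu(A)=5.
\]
As a check, the Auslander--Reiten quiver has \(26\) vertices, \(36\)
arrows, and \(19\) meshes, so that \(\chi(\mod A)=26-36+19=9=|A|+2\).
\end{example}

The next example shows that the vanishing of the surplus cannot be tested
over an algebraic closure.

\begin{example}\label{ex:real}
Consider the hereditary \(\mathbb R\)-algebras
\[
 A_1=\begin{pmatrix}\mathbb R&\mathbb R&\mathbb C\\
 0&\mathbb R&\mathbb C\\0&0&\mathbb C\end{pmatrix},\qquad
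 A_2=\begin{pmatrix}\mathbb R&\mathbb C&\mathbb C\\
 0&\mathbb C&\mathbb C\\0&0&\mathbb C\end{pmatrix}.
\]
Each has nine indecomposables. The first has no triple mesh, so
\(\sigma(A_1)=0\). Its complexification is a path algebra of Dynkin type
\(\mathbb D_4\), which has surplus \(1\) over \(\mathbb C\). The second has
two triple meshes, with lengths \(2\to(1,3,3)\to5\) and
\(5\to(4,2,2)\to3\) and with \(f_\xi=2\). Hence \(\sigma(A_2)=\frac12\).
Its complexification is a path algebra of Dynkin type \(\mathbb A_5\),
which has surplus \(0\).
\end{example}

\section{Bound path algebras and special biserial algebras}\label{sec:biserial}
In this section \(K\) is an arbitrary field and \(A=KQ/I\) is
representation-finite, with \(I\) admissible. To deduce Theorem~B, we check
that all weights are \(1\), and that an algebra without branch modules has
a special biserial presentation over \(K\) itself.

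\subsection{Weights of indecomposable modules}
The following fact is stated in \cite[Remark~1.8(1)]{BHK}. We derive it
from the radical layers theorem of Igusa and Todorov \cite{IT} (see also
\cite{Iya}). That theorem says that, for \(X\in\ind A\) and \(n\geq1\), the
sequence
\begin{equation}\label{eq:IT}
 0\longrightarrow\rad^{n-2}(-,\tau X)\longrightarrow
 \rad^{n-1}(-,\theta X)\longrightarrow\rad^n(-,X)\longrightarrow0
\end{equation}
is exact, where \(\rad^n=\Hom_A\) for \(n\leq0\).

\begin{lemma}\label{lem:weights}
One has \(f_X=1\) for every \(X\in\ind A\).
\end{lemma}
\begin{proof}
Let \(C(q)\) be the matrix over \(\mathbb Z[q]\) whose column at \(X\) is
\([X]-q[\theta X]+q^2[\tau X]\). Put
\[
 N(q)_{YX}=f_Y^{-1}\sum_{n\geq0}q^n
 \dim_K\bigl(\rad^n(Y,X)/\rad^{n+1}(Y,X)\bigr).
\]
This lies in \(\mathbb Z[q]\), because the radical of \(\mod A\) is
nilpotent and each layer is a vector space over the residue division ring
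of \(\End_A(Y)\). By \eqref{eq:IT}, \(N(q)C(q)\) is the identity matrix.
Hence \(\det C(q)=\pm1\).

Let \(p\) be a prime, and let \(\mathcal X\) be the set of indecomposables
\(X\) with \(p\mid f_X\). It contains no projective, so \(\tau\) permutes
it. By Proposition~\ref{prop:standard}(2), \(p\) divides
\([\theta X:Y]_\oplus\) whenever \(X\in\mathcal X\) and
\(Y\notin\mathcal X\). Thus \(C(q)\) is block triangular modulo \(p\). The
determinant of its block at \(\mathcal X\) has degree \(2|\mathcal X|\) and
divides \(1\) in \(\mathbb F_p[q]\). Hence \(\mathcal X\) is empty.
\end{proof}

\subsection{Projective modules in the absence of branch modules}
The next two results are essentially due to Auslander and Reiten
\cite{AR}. We prove them in the form needed below.

\begin{lemma}\label{lem:uniserial-functor}
Suppose that \(A\) has no branch module. Let \(u\colon X\to Y\) be an
irreducible monomorphism between indecomposables, with \(Y\) not
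projective-injective. Then the cokernel \(F_u\) of
\(\Hom_A(Y,-)\to\Hom_A(X,-)\) is a uniserial functor.
\end{lemma}
\begin{proof}
Consider the mesh starting at \(X\). If it had four middle summands, then
\(X\) would be a branch module, by Theorem~\ref{thm:BB} and
Proposition~\ref{prop:standard}(1),(5). If it had three, then one would be
projective and one injective. Its type would be \(\tB\), and its only
middle summand longer than \(X\) would be projective-injective, contrary to
the hypothesis on \(Y\). So the mesh has the form
\[
 0\longrightarrow X\xrightarrow{\binom u{u'}}Y\oplus Y'
 \xrightarrow{(v\ v')}X'\longrightarrow0,
\]
with \(Y'\) zero or indecomposable. The functor \(F_u\) has finite length,
and its unique maximal subfunctor is the image of \(\rad(X,-)\). Since
\(\rad(X,-)\) is the cokernel of \(\Hom_A(X',-)\to\Hom_A(Y\oplus Y',-)\),
this subfunctor is isomorphic to \(F_{v'}\). If \(Y'\ne0\), then \(v'\) is
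an irreducible monomorphism with nonprojective target. Induction on the
length of \(F_u\) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:biserial}
Suppose that \(A\) has no branch module, and let \(P\) be an indecomposable
projective. Then \(PJ=R_1+R_2\) with uniserial, possibly zero, submodules
\(R_1,R_2\) such that either \(R_1\cap R_2=0\) or
\(R_1\cap R_2=\soc P\subseteq R_1J\cap R_2J\).
\end{proposition}
\begin{proof}
We may assume that \(P\) is not simple. Put \(Y=P\) if \(P\) is not
injective, and \(Y=P/\soc P\) otherwise. In both cases \(Y\) is not
projective-injective, and \(YJ\) is a summand of \(\theta Y\) without
injective summands. Hence \(\#(YJ)\leq2\). Let \(R\) be an indecomposable
summand of \(YJ\). Its inclusion \(u\colon R\to Y\) is irreducible.

Let \(V,V'\) be maximal submodules of \(RJ^n\) for some \(n\geq0\), and let
\(\pi\colon R\to R/V\) and \(\pi'\colon R\to R/V'\) be the projections. By
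Lemma~\ref{lem:uniserial-functor}, they generate comparable subfunctors of
\(F_u\). So we may assume that \(\pi'=h\pi+h'u\) for some \(h\) and some
\(h'\colon Y\to R/V'\). Since \(R\subseteq YJ\), we have
\(h'(RJ^n)\subseteq(R/V')J^{n+1}=0\). Hence \(\pi'(V)=0\), and \(V=V'\).
Thus \(R\) is uniserial.

This proves the assertion if \(P\) is not injective. If \(P\) is injective
and \(\#(YJ)\leq1\), then \(P\) is uniserial. Otherwise take for
\(R_1,R_2\) the preimages in \(P\) of the two summands of \(YJ\).
\end{proof}

\subsection{Algebras with zero surplus}
The algebra \(A\) is \emph{special biserial} if it has a presentation by an
admissible ideal with the following two properties. Each vertex is the
source of at most two arrows and the target of at most two arrows. Each
arrow has a nonzero product with at most one arrow on its left and at most
one on its right. We construct such a presentation by changing the arrows,
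following the approach of \cite[Lemma~2]{SW}. The next lemma goes back to
Jans \cite{Jans} and Kupisch \cite{Kup}.

\begin{lemma}\label{lem:distributive}
The quiver \(Q\) has no parallel arrows. If there is an arrow from \(i\) to
\(j\), then either \(e_iJe_j\subseteq Ax\) for all
\(x\in e_iJe_j\setminus J^2\), or \(e_iJe_j\subseteq xA\) for all such
\(x\).
\end{lemma}
\begin{proof}
We first show that the \((e_iAe_i,e_jAe_j)\)-bimodule \(e_iAe_j\) has
radical layers of dimension at most one. Every ideal of \(A\) is an
intersection of annihilators of indecomposables, so there are finitely many
ideals. A subbimodule \(V\) equals \(e_i(AVA)e_j\), so there are finitely
many subbimodules. Every subspace of a radical layer is a subbimodule of
that layer, which proves the assertion for infinite \(K\). If \(K\) is
finite, then \(A\otimes_K\overline K\) is representation-finite, since the
extension is separable \cite[Theorem~3.3]{JL}. Extending the field does not
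change the dimensions of the layers.

In particular, \(e_iAe_i=K[c_i]\) for some \(c_i\in e_iJe_i\). The bimodule
\(V=e_iJe_j\) is uniserial, so its semisimple quotient \(V/e_iJ^2e_j\) has
dimension at most one. The radical of \(V\) is the sum of the subbimodules
\(c_iV\) and \(Vc_j\), and hence equals one of them. For
\(x\in V\setminus J^2\), Nakayama's lemma gives \(V=K[c_i]x\) in the first
case and \(V=xK[c_j]\) in the second.
\end{proof}

\begin{proposition}\label{prop:special}
If \(A\) has no branch module, then it is special biserial.
\end{proposition}
\begin{proof}
Call an element of \(e_iJe_j\setminus J^2\) a \emph{representative} of the
arrow from \(i\) to \(j\). Any choice of representatives gives a
presentation of \(A\) by an admissible ideal. In
Proposition~\ref{prop:biserial} for \(P=e_iA\), the top of \(PJ\) is the
direct sum of the tops of \(R_1\) and \(R_2\). Hence at most two arrows
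start at \(i\), and each has a representative generating \(R_1\) or
\(R_2\). The same applies to \(A^\op\).

\textbf{Step 1: Representatives at one vertex.}
Fix a vertex \(j\). Choose representatives \(\alpha_1,\alpha_2\) of the
arrows ending at \(j\), each generating one of the modules \(R_1,R_2\) at
its source. Choose representatives \(\beta_1,\beta_2\) of the arrows
starting at \(j\) such that each \(A\beta_v\) is uniserial. Missing arrows
are represented by \(0\). The uniserial module
\(\alpha_uJ=\alpha_u\beta_1A+\alpha_u\beta_2A\) equals one of its two
terms. We claim that, after renumbering,
\begin{equation}\label{eq:matching}
 \alpha_1J=\alpha_1\beta_1A,\qquad\alpha_2J=\alpha_2\beta_2A.
\end{equation}

Otherwise we may assume that
\(\alpha_uJ=\alpha_u\beta_1A\ne\alpha_u\beta_2A\) for both \(u\). Then
\(\alpha_u\beta_1\ne0\) and \(\alpha_u\beta_2\in\alpha_u\beta_1J\). Let
\(i_u\) be the source of \(\alpha_u\), so that \(i_1\ne i_2\). Since
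\(A\beta_1\) is uniserial, we may assume that
\(\alpha_2\beta_1=x\alpha_1\beta_1\) with
\(x\in e_{i_2}Ae_{i_1}\subseteq J\). Take \(P=e_{i_2}A\) and
\(R_1=\alpha_2A\) in Proposition~\ref{prop:biserial}. The generator
\(\alpha_2\beta_1\) of \(R_1J\) lies in
\[
 R_1\cap PJ^3\subseteq R_1J^2+(R_1\cap R_2).
\]
By Nakayama's lemma, \(0\ne R_1J\subseteq R_1\cap R_2\). Hence
\(R_1J=\soc P\), so that \(\soc P\subseteq J^2\) and
\(\alpha_2\beta_1J=0\). The element \(\alpha=\alpha_2-x\alpha_1\) of \(P\)
satisfies \(\alpha\beta_1=0\) and \(\alpha\beta_2\in\alpha_2\beta_1J=0\).
Thus \(\alpha\in\soc P\subseteq J^2\), contrary to \(\alpha_2\notin J^2\).
This proves \eqref{eq:matching}.

Write \(\alpha_1\beta_2=\alpha_1\beta_1x_1\) and
\(\alpha_2\beta_1=\alpha_2\beta_2x_2\). If \(\beta_1\) or \(\beta_2\) is
zero, we can take \(x_1=x_2=0\). Otherwise their targets \(j_1,j_2\)
differ, and we can take \(x_1\in e_{j_1}Je_{j_2}\) and
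\(x_2\in e_{j_2}Je_{j_1}\). Replace \((\beta_1,\beta_2)\) by
\((\beta_1-\beta_2x_2,\ \beta_2-\beta_1x_1)\). The new representatives
satisfy
\begin{equation}\label{eq:zero-relations}
 \alpha_1\beta_2=0=\alpha_2\beta_1.
\end{equation}

\textbf{Step 2: Compatible representatives.}
Step~1 gives two representatives of each arrow \(\gamma\colon i\to j\):
one, \(\gamma^+\), chosen at its source, and one, \(\gamma^-\), chosen at
its target. By Lemma~\ref{lem:distributive}, one of them lies in
\(A\gamma^-\cap\gamma^+A\). Call it \(\bar\gamma\). If
\(\alpha^-\beta^+=0\), then \(\bar\alpha\bar\beta\in A\alpha^-\beta^+A=0\).
Hence the representatives \(\bar\gamma\) satisfy \eqref{eq:zero-relations}
at all vertices at once, and they give a special biserial presentation.
\end{proof}

We can now prove Theorem~B.

\begin{theorem}\label{thm:bound-path}
Let \(A\) be a representation-finite bound path algebra over an arbitrary
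field, and let \(\nu\) be the number of its branch modules.
\begin{enumerate}
\item \(|A|+\frac25\nu\leq\chi(\mod A)\leq|A|+2\nu\), and the branch
modules lie in at most \(\chi(\mod A)-|A|\) orbits of \(\tau\).
\item \(\chi(\mod A)=|A|\) if and only if \(\nu=0\), if and only if \(A\)
is special biserial.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:weights}, \(\nu(A)=\nu\) and
\(\chi(\mod A)-|A|=\sigma(A)=\sum_\cO\kappa(\cO)\). The inequalities are
Theorem~\ref{thm:main}(1). By Corollary~\ref{cor:orbit}, each integer
\(\kappa(\cO)\) is nonnegative, and it is positive if \(\cO\) contains a
branch module.

(2) The first equivalence follows from (1). If \(\nu=0\), then \(A\) is
special biserial by Proposition~\ref{prop:special}. Conversely, a
representation-finite special biserial bound path algebra over any field
satisfies \(\chi(\mod A)=|A|\), by \cite[Theorem~3.5]{BHK}.
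\end{proof}

\end{document}
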